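\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Topological complexity and commuting subgroups]{Topological complexity of aspherical spaces and commuting non-amenable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grant, Lupton and Oprea proved that $\TC(G)\ge\cd(A\times B)$ when $A$ and $B$ are subgroups of $G$ with trivially intersecting conjugates. For $A$ and $B$ with finite classifying spaces, we raise this bound by $p+q$ whenever $N_G(A)/A$ and $N_G(B)/B$ contain $p$ and $q$ pairwise commuting non-amenable subgroups, respectively. The new bound is attained for all $p$ and $q$. It implies that the hypothesis on conjugates can be deleted when $A$ is a product of non-abelian free groups. We show that it can also be deleted when $A$ is a lattice in a simple $p$-adic group of higher rank, but not when $A$ is the fundamental group of a closed hyperbolic manifold. The method also gives a lower bound for $\TC(G)$ which is invariant under quasi-isometry.
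\end{abstract}

\maketitle

\section{Introduction}

The topological complexity $\TC(X)$ of a space $X$, introduced by Farber \cite{F1}, counts the continuous rules needed to select a path between any two points of $X$. We use the normalized version, which vanishes for contractible spaces. Being a homotopy invariant, it defines an invariant $\TC(G)=\TC(K(G,1))$ of discrete groups, and Farber \cite{F2} asked how this invariant is expressed in the algebra of $G$. It always lies between the cohomological dimensions $\cd(G)$ and $\cd(G\times G)$.

Grant, Lupton and Oprea \cite[Theorem 1.1]{GLO} proved that subgroups $A$ and $B$ of $G$ satisfy
\begin{equation}\label{glo}
\TC(G)\ge \cd(A\times B)
\end{equation}
provided that $gAg^{-1}\cap B=\{1\}$ for all $g\in G$. We then say that $A$ and $B$ have \emph{disjoint conjugates}. Farber and Oprea \cite{FO} extended this to sequential topological complexity and to subgroups which are not products, and Jauhari and Knudsen \cite{JK} extended it to distributional topological complexity. Both extensions keep a disjointness hypothesis. For graph braid groups, products of free groups have served as a source of pairs with disjoint conjugates \cite{Kn,JS}.

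A second line of work uses small centralizers. It includes the results of Farber--Mescher \cite{FM} and Dranishnikov \cite{Dr} on hyperbolic groups, and of Li \cite{Li} on toral relatively hyperbolic groups. Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO} proved that
\begin{equation}\label{efmo}
\TC(G)\ge 2\,\cd(G)-\max_{g\neq 1}\cd(C_G(g))
\end{equation}
when $G$ has a finite classifying space.

In this paper we show that large centralizers also force topological complexity to be large. Write $N_G(A)$ for the normalizer of $A$. Two subgroups \emph{commute} if each centralizes the other.

\begin{thm}\label{main}
Let $G$ be a discrete group, and let $A$ and $B$ be subgroups with finite classifying spaces and disjoint conjugates. Suppose that $N_G(A)/A$ contains $p$ pairwise commuting non-amenable subgroups, and that $N_G(B)/B$ contains $q$ such subgroups. Then
\[
\TC(G)\ge \cd(A\times B)+p+q.
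\]
\end{thm}

Nothing is assumed about conjugacy among the $p+q$ additional subgroups, or between them and $A$ or $B$. Equality occurs for all $p$ and $q$. Free abelian groups show that `non-amenable' cannot be replaced by `infinite'. Some finiteness assumption is also needed. If $G$ is free of rank three, $A$ is the kernel of a surjection onto a free group of rank two and $B=\{1\}$, then the right-hand side is $3$, whereas $\TC(G)=2$.

Since cohomological dimension is subadditive in extensions, the theorem can be read as a weakening of the hypothesis of (\ref{glo}).

\begin{cor}\label{normal}
Let $A_0\trianglelefteq A$ and $B_0\trianglelefteq B$ be subgroups of $G$ such that $A/A_0$ and $B/B_0$ are finite (possibly empty) direct products of non-abelian free groups. If $A_0$ and $B_0$ have finite classifying spaces and disjoint conjugates, then $\TC(G)\ge\cd(A\times B)$.
\end{cor}

In particular, if $A$ is itself such a product, then (\ref{glo}) holds for every $B$ with a finite classifying space, even if $B$ contains $A$. We actually prove a slightly stronger statement, Theorem \ref{general}, in terms of homological dimension $\hd$. Its case $A=\{1\}$, $B=G$ needs no finiteness assumption.

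\begin{cor}\label{whole}
If $G$ contains $p$ pairwise commuting non-amenable subgroups, then $\TC(G)\ge\hd(G)+p$. If moreover $G$ has a finite classifying space, then $\TC(G)\ge\cd(G)+p$.
\end{cor}

The method applies in two further settings where no product of subgroups is given.

\begin{thm}\label{lattice}
Let $\mathbb{L}$ be the group of points of a simply connected, absolutely almost simple algebraic group of rank $\rho\ge2$ over a local field of characteristic zero. If $G$ contains a group isomorphic to a cocompact lattice in $\mathbb{L}$, then $\TC(G)\ge \hd(G)+\rho$.
\end{thm}

Here rank means the dimension of a maximal split torus. Over a non-archimedean field a torsion-free lattice $A$ has $\cd(A)=\rho$, so again (\ref{glo}) holds for every $B$ with a finite classifying space.

Following \cite{BST}, call a map $\phi$ from the vertices of a graph to $G$ \emph{regular} if its fibres have bounded cardinality and $\phi(x)^{-1}\phi(x')$ takes finitely many values on adjacent vertices $x,x'$. Quasi-isometric embeddings of graphs of bounded degree are regular. Let $T$ be the $3$-regular tree.

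\begin{thm}\label{coarse}
If there are regular maps $T^p\to G$ and $\Z^N\to G$, then $\TC(G)\ge p+N$. In particular, a regular map $T^p\to G$ forces $\TC(G)\ge 2p$.
\end{thm}

It is natural to hope that (\ref{glo}) holds without disjointness whenever $A$ and $B$ are non-elementary hyperbolic groups. We disprove this in Theorem \ref{counter}. Two questions remain open here: whether `non-amenable' can be weakened to `finitely generated and not virtually abelian' in Theorem \ref{main}, and whether $N$ can be replaced by $\hd(G)$ in Theorem \ref{coarse}.

Section 2 contains definitions and four lemmas. Section 3 gives computations, among them groups for which Theorem \ref{main} is sharp while (\ref{glo}) yields nothing beyond $\cd(G)$. Section 4 presents the counterexample. Theorems \ref{main}, \ref{lattice} and \ref{coarse} are proved in Section 5, which depends only on Section 2.

\section{Definitions, notations and preliminaries}

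\begin{defn}
The \emph{topological complexity} $\TC(X)$ is the least $m$ such that $X\times X$ has an open cover $U_0,\dots,U_m$, with a path from $x$ to $y$ chosen continuously for $(x,y)$ in each $U_i$. It is $\infty$ if there is no such $m$.
\end{defn}

For a non-empty set $C$, let $E(C)$ be the $\Delta$-complex with one $k$-simplex for each tuple in $C^{k+1}$. It is contractible. The group $G\times G$ acts on $G$ by $(a,b)g=agb^{-1}$, and hence on $E(G)$. The stabilizer of $g$ is $\{(a,g^{-1}ag)\mid a\in G\}$, so it projects injectively to both factors. A subgroup $A\times B$ acts freely exactly when $A$ and $B$ have disjoint conjugates.

The next lemma is one direction of the description of $\TC(G)$ given by Farber, Grant, Lupton and Oprea \cite{FGLO}. Let $EG$ be the universal cover of a $K(G,1)$ complex. Products of complexes carry the CW topology.

\begin{lem}\label{map}
If $\TC(G)\le m$, there is a $(G\times G)$-equivariant map from $EG\times EG$ to the $m$-skeleton $E(G)^{(m)}$.
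\end{lem}

\begin{proof}
For $(x,y)\in EG\times EG$ lying over $U_i$, lift the chosen path so that it starts at $x$. It ends at $g_iy$ for a unique $g_i=g_i(x,y)\in G$. The function $g_i$ is locally constant and equivariant. Let $(t_i)$ be a partition of unity subordinate to $(U_i)$. Send $(x,y)$ to the point with barycentric coordinates $t_i$ in the simplex $(g_i)$, where $i$ runs through the indices with $t_i>0$.
\end{proof}

The \emph{homological dimension} $\hd(G)$ is the supremum of the $k$ such that $H_k(G;M)\ne0$ for some module $M$. It is monotone under inclusion and is the supremum of its values on finitely generated subgroups. One has $\hd(G)\le\cd(G)$, with equality if $G$ has a finite classifying space; see \cite[Section 4]{Bi}. The following lemma is an Eilenberg swindle.

\begin{lem}\label{drop}
Let $\Lambda,L_1,\dots,L_j$ be pairwise commuting subgroups of a group $G$, with each $L_i$ non-amenable. Then $\hd(\Lambda)+j\le\hd(G)$.
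\end{lem}

\begin{proof}
Since $\Lambda L_1$ commutes with $L_2,\dots,L_j$, it suffices to treat one subgroup $L$ and to show that $\hd(\Lambda L)\ge\hd(\Lambda)+1$. After shrinking $L$, we may assume that it has a finite symmetric generating set $\Sigma$. Put $P=\Lambda L$. As $\Lambda\cap L$ is abelian, $P/\Lambda\cong L/(\Lambda\cap L)$ is infinite. So there are elements $l_0=1,l_1,l_2,\dots$ of $L$ in distinct cosets of $\Lambda$, with $l_{t+1}=s_tl_t$ and $s_t\in\Sigma$.

Suppose that $H_k(\Lambda;M)\ne0$. Embed the induced module $N_0=\bigoplus_{g\Lambda\in P/\Lambda}g\otimes M$ in the $P$-module $N=\prod_{g\Lambda\in P/\Lambda}g\otimes M$. For $s\in\Sigma$ define
\[
\theta_s\co M\to N,\qquad \theta_s(x)=\sum_{t\,:\,s_t=s}l_t\otimes x .
\]
Both $\theta_s$ and multiplication by $s$ are $\Lambda$-linear, and
\[
\sum_{s\in\Sigma}(1-s)\theta_s(x)=\sum_{t\ge0}(l_t-l_{t+1})\otimes x=1\otimes x.
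\]
Inner automorphisms act trivially on homology \cite[III.8.1]{Br}, so the map $H_k(\Lambda;N)\to H_k(P;N)$ vanishes on the image of $(1-s)_*$. Hence the composite $H_k(\Lambda;M)\cong H_k(P;N_0)\to H_k(P;N)$ is zero. The long exact sequence gives $H_{k+1}(P;N/N_0)\ne0$.
\end{proof}

Fix a non-principal ultrafilter on the positive integers. `Almost all $R$' refers to this ultrafilter. For the rest of this section, $Q$ is a group with a finite symmetric generating set $\Sigma\ni1$, so that $\Sigma^R$ is the ball of radius $R$.

\begin{defn}
A point $w$ of a $Q$-set is \emph{slow} if there is a $c$ such that $|\Sigma^Rw|\le R^c$ for almost all $R$.
\end{defn}

If $w$ is not slow, then for each $c$ we have $|\Sigma^Rw|>R^c$ for almost all $R$.

\begin{lem}\label{slow}
\begin{enumerate}
\item Every point in the orbit of a slow point is slow.
\item If the stabilizer of $w$ contains the intersection of the stabilizers of slow points $w_1$ and $w_2$, then $w$ is slow.
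\item If $Q$ is non-amenable, so is the stabilizer of any slow point.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in\Sigma^k$ we have $|\Sigma^Rgw|\le|\Sigma^{k+R}w|\le|\Sigma|^k|\Sigma^Rw|$, which gives (1). In (2) we have $|\Sigma^Rw|\le|\Sigma^Rw_1|\,|\Sigma^Rw_2|$. For (3), note that $\inf_R|\Sigma^{R+1}w|/|\Sigma^Rw|=1$ when $w$ is slow. So the orbit of $w$ has F\o lner sets, and hence an invariant mean. If the stabilizer were amenable, $Q$ would be amenable too.
\end{proof}

The last lemma follows the proof of B.\ H.\ Neumann's theorem on coverings by cosets \cite{Ne}, keeping track of word lengths.

\begin{lem}\label{neumann}
Let $w_1,\dots,w_t$ be points which are not slow, where $t\ge1$, and let $c>0$. For almost all $R$ there is a set $D\subseteq\Sigma^{2^tR}$ with $|D|\ge R^c$ on which each of the maps $g\mapsto gw_k$ is injective.
\end{lem}

\begin{proof}
Let $L_k$ be the stabilizer of $w_k$, and put $R_t=(2^t-1)R$, so that $R_t=R+2R_{t-1}$. We claim that if $\Sigma^{R_t}$ is covered by at most $N$ left cosets of $L_1,\dots,L_t$, then $|\Sigma^Rw_k|\le N^{2^t}$ for some $k$.

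We may assume that $|\Sigma^Rw_t|>N$. Then some coset $gL_t$ with $g\in\Sigma^R$ is not among the cosets of $L_t$ in the cover. The set $g(L_t\cap\Sigma^{2R_{t-1}})$ is therefore covered by the cosets of $L_1,\dots,L_{t-1}$ alone, which is absurd if $t=1$. If a left coset of $L_t$ meets $\Sigma^{R_{t-1}}$ in a point $d$, then its intersection with this ball lies in $d(L_t\cap\Sigma^{2R_{t-1}})$. Thus $\Sigma^{R_{t-1}}$ is covered by at most $N^2$ left cosets of $L_1,\dots,L_{t-1}$, and the claim follows by induction.

Now let $D\subseteq\Sigma^{R_t}$ be maximal subject to the injectivity condition. The cosets $dL_k$ with $d\in D$ cover $\Sigma^{R_t}$. Hence $(t|D|)^{2^t}\ge\min_k|\Sigma^Rw_k|$, and the right-hand side exceeds any given power of $R$ for almost all $R$.
\end{proof}

\section{Examples}

Throughout this section $F$ denotes the free group of rank two.

\subsection{Right-angled Artin groups}
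Given $p$ and $q$, choose $a\ge q$ and $b\ge p$, and let
\[
G=(\Z^a\times F^p)\ast(\Z^b\times F^q).
\]
Theorem \ref{main} with $A=\Z^a$ and $B=\Z^b$ gives $\TC(G)\ge a+b+p+q$. By Cohen and Pruidze \cite{CP}, the topological complexity of a right-angled Artin group is the largest number of vertices covered by two cliques of its graph. Here this is $\max\{a+2p,\,b+2q,\,a+b+p+q\}=a+b+p+q$. So Theorem \ref{main} is sharp for all $p$ and $q$.

\subsection{Groups with two conjugacy classes}
The preceding values can also be obtained from (\ref{glo}), with other subgroups. An advantage of Theorem \ref{main} is that its case $A=\{1\}$ is unaffected by new conjugacy relations.

\begin{prop}\label{exact}
Let $X_0$ be a finite aspherical complex of dimension $n=\cd(\pi_1(X_0))$, and let $p\le n$ satisfy $\TC(X_0)\le n+p$. Let $X$ be an aspherical complex obtained from $X_0$ by attaching countably many cells of dimension at most $p$. Suppose that $\pi_1(X_0)\to\pi_1(X)$ is injective and that $\pi_1(X)$ contains $p$ pairwise commuting non-amenable subgroups. Then $\TC(X)=n+p$.
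\end{prop}

\begin{proof}
Theorem \ref{main} with $A=\{1\}$ and $B=\pi_1(X_0)$ gives the lower bound. By \v Svarc's theorem \cite{Sv}, the upper bound amounts to a section of the fibrewise join of $n+p+1$ copies of the path fibration $X^I\to X\times X$. Such a section exists over $X_0\times X_0$. It extends, because the fibre is $(n+p-1)$-connected and the remaining cells have dimension at most $n+p$.
\end{proof}

\begin{prop}
For $2\le p\le n$ there is a group $G$ in which all non-trivial elements are conjugate, with $\cd(G)=n$ and $\TC(G)=n+p$.
\end{prop}

\begin{proof}
Start with $(S^1)^n\vee(S^1\vee S^1)^p$ and apply the construction of Higman, Neumann and Neumann \cite{HNN}. That is, attach an annulus for each pair of non-trivial elements of the fundamental group so as to make them conjugate, and repeat countably often. Each step is a multiple HNN extension over infinite cyclic subgroups. It preserves asphericity and torsion-freeness, and is injective on fundamental groups. Proposition \ref{exact} applies to the union, with $X_0=(S^1)^n$.
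\end{proof}

In these groups no two non-trivial subgroups have disjoint conjugates, so (\ref{glo}) gives at most $n$. The right-hand side of (\ref{efmo}) is also $n$.

\subsection{Lattices in buildings}

\begin{prop}
Let $G$ be a torsion-free group acting properly and cocompactly on a locally finite thick Euclidean building of dimension $n$, such as a product of $n$ regular trees of degree at least three. Then $\TC(G)=2n$.
\end{prop}

\begin{proof}
The action is free, so $\TC(G)\le 2n$. Bensaid and Nguyen \cite{BN} proved that $T^n$ admits a bi-Lipschitz embedding into every thick Euclidean building of dimension $n$ with cocompact affine Weyl group. Since $G$ is quasi-isometric to the building, Theorem \ref{coarse} gives $\TC(G)\ge2n$.
\end{proof}

This argument requires no knowledge of the subgroups of $G$. It applies to irreducible lattices in products of trees and to exotic buildings.

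\section{A hyperbolic counterexample}

\begin{thm}\label{counter}
Let $A$ be the fundamental group of a closed orientable hyperbolic manifold $X_0$ of dimension $n\ge3$. There is a group $G\supseteq A$ with a finite $n$-dimensional classifying space such that $\TC(G)<2n=\cd(A\times A)$.
\end{thm}

So in Corollary \ref{whole}, the contribution of a non-amenable subgroup cannot be raised from $1$ to its cohomological dimension. The proof uses a complex of tuples in general position, a familiar device in the homology of linear groups.

The group $A$ acts on the sphere at infinity $S^{n-1}$. Call a tuple $(a_0,\dots,a_k)$ in $A$ \emph{free} if $a_0^{-1}a_1,\dots,a_0^{-1}a_k$ freely generate a subgroup with non-empty domain of discontinuity. Subtuples and left translates of free tuples are free.

\begin{lem}\label{pingpong}
Given finitely many free tuples, there is an $a\in A$ such that each remains free when $a$ is appended.
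\end{lem}

\begin{proof}
Consider one tuple, with associated subgroup $L$. The domain of discontinuity of $L$ is open and dense, and $L$ acts on it freely and properly. Hence the pairs $(\xi,\eta)$ such that $a_0^{-1}\xi$ and $\eta$ lie in distinct $L$-orbits in this domain form a dense open subset of $S^{n-1}\times S^{n-1}$. The pairs of attracting and repelling fixed points of elements of $A$ are dense. We may therefore choose $t\in A$ whose pair $(\xi,\eta)$ has this property for all the given tuples.

For each tuple, choose open balls $D^+\ni a_0^{-1}\xi$, $D^-\ni\eta$ and $D$ whose $L$-translates are all pairwise disjoint. For large $j$, the element $w=a_0^{-1}t^j$ maps the complement of $D^-$ into $D^+$. Every non-zero power of $w$ then maps the complement of $D^+\cup D^-$ into $D^+\cup D^-$, while every non-trivial element of $L$ moves $D^+\cup D^-$ off itself. It follows that every non-trivial reduced word in $L\ast\langle w\rangle$ moves $D$ off itself. So this free product embeds in $A$, and its domain of discontinuity contains $D$. Take $a=t^j$.
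\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $\Gamma=A\times A$. Let $C_*$ be the subcomplex of the standard resolution $\Z[\Gamma^{*+1}]$ spanned by the tuples both of whose projections are free. By Lemma \ref{pingpong} every reduced cycle of $C_*$ can be coned off, so $C_*$ is a free resolution of $\Z$. Represent the fundamental class of $X_0\times X_0$ by a cycle $z\in(C_{2n})_\Gamma$. Let $C'_*\subseteq C_*$ be spanned by the finitely many orbits of tuples occurring in $z$, together with their faces.

For a tuple $\tau=(\gamma_0,\dots,\gamma_k)$ of $C'_*$, let $H_\tau$ be generated by the elements $\gamma_i^{-1}\gamma_j$. These subgroups form a finite poset $\mathcal H$ with least element $\{1\}$. Each is finitely generated and free, and projects injectively to both factors. We can thus form the multiple HNN extension
\[
G=\big\langle A,\ t_H\ (H\in\mathcal H)\ \big|\ t_Hbt_H^{-1}=a\ \text{ for }(a,b)\in H\big\rangle .
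\]
It has a classifying space $X$ obtained from $X_0$ by attaching finitely many cells of dimension at most $2$. By construction, $H$ fixes the point $t_H$ of the $\Gamma$-set $G$.

Let $\varepsilon\co C_*\to\Z[G^{*+1}]$ be induced by $(a,b)\mapsto ab^{-1}$. We claim that $\varepsilon(z)$ is a boundary in $\Z[G^{*+1}]_\Gamma$. Let $\mathcal P$ be the poset of cosets $\gamma H$ with $\gamma\in\Gamma$ and $H\in\mathcal H$, and write $C_*(\mathcal P)$ for the chain complex of its order complex. The assignment $\tau\mapsto\gamma_0H_\tau$ is equivariant and takes faces to subsets. By barycentric subdivision it induces an equivariant chain map $C'_*\to C_*(\mathcal P)$. The assignment $\gamma H\mapsto\gamma t_H$ induces an equivariant chain map $C_*(\mathcal P)\to\Z[G^{*+1}]$. Both preserve augmentations. Since $C'_*$ is free and the target is acyclic, their composite is equivariantly chain homotopic to $\varepsilon|_{C'_*}$. Now $C_*(\mathcal P)_\Gamma=C_*(\mathcal H)$, and this has no homology in positive degrees because $\mathcal H$ has a least element. The claim follows.

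Let $I\subset\Z[G]$ be the augmentation ideal, and let $\mathfrak v\in H^1(X\times X;I)$ be the class of the crossed homomorphism $(a,b)\mapsto ab^{-1}-1$. Costa and Farber \cite[Theorem 7]{CF} proved that a complex of dimension $n\ge2$ has $\TC(X)<2n$ if and only if $\mathfrak v^{2n}=0$. Up to sign, the restriction of $\mathfrak v^{2n}$ to $X_0\times X_0$ is represented by $c\circ\varepsilon$, where $c$ is the equivariant cocycle
\[
c(g_0,\dots,g_{2n})=(g_1-g_0)\otimes\dots\otimes(g_{2n}-g_{2n-1}).
\]
By the claim, its value on $z$ is zero in $(I^{\otimes 2n})_\Gamma$. So the restriction vanishes, by Poincar\'e duality. The cells of $X\times X$ outside $X_0\times X_0$ have dimension at most $n+2<2n$, so restriction is injective in degree $2n$. Hence $\mathfrak v^{2n}=0$.
\end{proof}

\section{Proofs of the main theorems}

We prove the following statement, which contains Theorem \ref{main} and Corollary \ref{whole}.

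\begin{thm}\label{general}
Let $A,B\le G$ have disjoint conjugates, and let $N_G(A)/A$ and $N_G(B)/B$ contain $p$ and $q$ pairwise commuting non-amenable subgroups, respectively. Assume that $A$ has a finite classifying space if $p>0$, and that $B$ has one if $q>0$. Then $\TC(G)\ge\hd(A\times B)+p+q$.
\end{thm}

The normalizers act on a classifying space for $A\times B$. We move a cycle of top dimension over a box of dimension $p+q$, chosen at random. Opposite faces of the box will then share only simplices with large stabilizers, and these cannot carry the cycle. The idea of treating the part with large stabilizers separately also underlies \cite{Dr,Li}.

\subsection{Moving a cycle over a box}\label{setting}
Let $A\trianglelefteq\widehat A\le G$ and $B\trianglelefteq\widehat B\le G$, where $A$ and $B$ have disjoint conjugates. Assume that $A$ has a finite classifying space unless $\widehat A=A$, and likewise for $B$. Put
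\[
\Gamma=\widehat A\times\widehat B,\qquad \Gamma_0=A\times B,\qquad Q=\Gamma/\Gamma_0,\qquad W=E(G)/\Gamma_0.
\]
Then $W$ is a $K(\Gamma_0,1)$ on which $Q$ acts simplicially. We may assume that $m=\TC(G)$ is finite. By (\ref{glo}), so is $n=\hd(\Gamma_0)$.

Lemma \ref{map} gives a $Q$-map $f\co EG/A\times EG/B\to W^{(m)}$, which is a homotopy equivalence as a map to $W$. Choose a module $M$ with $H_n(W;M)\neq0$, and a finite subcomplex $K=K_A\times K_B$ such that
\begin{equation}\label{nonzero}
f_*\co H_n(K;f^*M)\to H_n(W;M)\quad\text{is non-zero.}
\end{equation}
This property depends only on the homotopy class of $f|_K$.

An \emph{$r$-box} is a product $\Pi=[0,N_1]\times\dots\times[0,N_r]$ with positive integer side lengths, divided into unit cubes. Let $\Sigma\ni1$ be a finite symmetric subset of $Q$. A \emph{$\Sigma$-labelling} of $\Pi$ assigns to each vertex $v$ an element $\ell(v)\in Q$, with $\ell(v)^{-1}\ell(v')\in\Sigma$ for adjacent vertices.

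\begin{lem}\label{control}
Given $\Sigma$ and $r$, there is a finite subcomplex $S\subseteq W$ with the following property. For every $\Sigma$-labelled $r$-box $\Pi$ there is a map $\Phi\co\Pi\times K\to W^{(m)}$, homotopic to $(x,y)\mapsto f(y)$, such that $\Phi(c\times K)\subseteq\ell(v)S$ for every closed cell $c$ of $\Pi$ and every vertex $v$ of $c$.
\end{lem}

\begin{proof}
Let $V$ be obtained from $EG/A\times EG/B$ by replacing the first factor with $K_A$ if $\widehat A=A$, and the second with $K_B$ if $\widehat B=B$. Then $V$ is $Q$-invariant, contains $K$, and has the homotopy type of a finite complex. So there is a homotopy $h_t\co V\to V$ from the identity to a map into a compact set $V_0$. For compact $C\subseteq V$, let $C^+$ be the compact set $V_0\cup\bigcup_th_t(C)$.

If $u\co c\times K\to V$ maps $\partial c\times K$ into $C$, then it is homotopic relative to $\partial c\times K$ to a map into $C^+$. To see this, consider $h_t\circ u$ and push $c\times\{0\}$ across $c\times[0,1]$ to $\partial c\times[0,1]\cup c\times\{1\}$. By translation, the same holds for $gC$ and $gC^+$ when $g\in Q$.

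Put $C_{-1}=\emptyset$ and $C_k=\Sigma^r(\Sigma^rC_{k-1})^+$. We deform the projection $\Pi\times K\to K\subseteq V$ over the successive skeleta of $\Pi$, so that $c\times K$ maps into $\ell(v)C_k$ for each $k$-cell $c$ and each vertex $v$ of $c$. Suppose this has been done below dimension $k$, and let $v_0$ be a vertex of a $k$-cell $c$. Then $\partial c\times K$ maps into $\ell(v_0)\Sigma^rC_{k-1}$. So $c\times K$ can be deformed, relative to $\partial c\times K$, into $\ell(v_0)(\Sigma^rC_{k-1})^+$. This set lies in $\ell(v)C_k$ for every vertex $v$ of $c$. Homotopy extension completes the step.

Finally, compose with $f$, and let $S$ be a finite subcomplex containing $f(C_r)$.
\end{proof}

The next proposition is a homological relative of Lebesgue's covering theorem.

\begin{prop}\label{cube}
Let $Y\subseteq W$ be a subcomplex with $H_n(Y;M)=0$, and let $S$ be as in Lemma \ref{control}. Suppose there is a $\Sigma$-labelled $r$-box such that
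\begin{equation}\label{separate}
\ell(v)S\cap\ell(v')S\subseteq Y\quad\text{whenever $v$ and $v'$ lie on opposite faces.}
\end{equation}
Then $m\ge n+r$.
\end{prop}

\begin{proof}
Let $D_i^-$ be the union of $Y$ and the complexes $\ell(v)S$ with $v_i=0$. Define $D_i^+$ in the same way with $v_i=N_i$. Then $D_i^-\cap D_i^+=Y$. For $0\le k\le r$ put
\[
P_k=(W^{(m)}\cup Y)\cap\bigcap_{i\le k}D_i^+,\qquad
P_k'=P_k\cap\Big(Y\cup\bigcup_{i>k}(D_i^-\cup D_i^+)\Big).
\]
Let $\Pi_k$ be the face of $\Pi$ on which $x_i=N_i$ for all $i\le k$. The map $\Phi$ of Lemma \ref{control} takes $(\Pi_k,\partial\Pi_k)\times K$ to $(P_k,P'_k)$.

For $k<r$, define $P''_k$ by omitting $D^+_{k+1}$ from the formula for $P_k'$. Then $P_k'=P_{k+1}\cup P_k''$ and $P_{k+1}\cap P_k''=P_{k+1}'$. The boundary map of a triple and excision give
\[
H_j(P_k,P_k';M)\longrightarrow H_{j-1}(P_k',P_k'';M)\cong H_{j-1}(P_{k+1},P_{k+1}';M).
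\]
By naturality, for $z\in H_n(K;f^*M)$ this map takes $\Phi_*([\Pi_k]\times z)$ to $\pm\Phi_*([\Pi_{k+1}]\times z)$.

Suppose that $m<n+r$. Then $H_{n+r}(P_0,P_0';M)=0$, so all these classes vanish. Since $\Pi_r$ is a point and $P'_r=Y$, it follows that $f_*z$ maps to zero in $H_n(W,Y;M)$. But $H_n(W;M)\to H_n(W,Y;M)$ is injective, and this contradicts (\ref{nonzero}).
\end{proof}

\subsection{Slow simplices}\label{slowsection}
Assume the hypotheses of Theorem \ref{general}, and put $r=p+q$. We may take the non-amenable subgroups to be finitely generated. Let $\widehat A$ and $\widehat B$ be the preimages of the groups they generate. Then $Q$ is generated by pairwise commuting non-amenable subgroups $Q_1,\dots,Q_r$. The first $p$ lie in the factor $\widehat A/A$, and the others lie in $\widehat B/B$. Choose finite symmetric generating sets $\Sigma_i\ni1$ of the $Q_i$.

Let $Y_i$ consist of the simplices of $W$ which are slow for the action of $Q_i$. It is a subcomplex by Lemma \ref{slow}(2). It is $Q$-invariant by Lemma \ref{slow}(1) and the fact that the $Q_j$ commute. Put $Y=Y_1\cup\dots\cup Y_r$.

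\begin{prop}\label{small}
We have $H_n(Y;M)=0$.
\end{prop}

\begin{proof}
For non-empty $J\subseteq\{1,\dots,r\}$, let $Y_J=\bigcap_{i\in J}Y_i$. We show that
\begin{equation}\label{YJ}
H_k(Y_J;M)=0\quad\text{for }k>n-|J|.
\end{equation}
This suffices, because $H_k(Y_J;M)$ has total degree $k+|J|-1$ in the Mayer--Vietoris spectral sequence for $Y$.

Let $\sigma$ be a simplex of $E(G)$. Its stabilizer $\Gamma_\sigma$ is the intersection of the stabilizers of its vertices. As $\Gamma_0$ acts freely, $\Gamma_\sigma$ maps isomorphically onto the stabilizer $Q_\sigma\le Q$ of the image of $\sigma$ in $W$. If $\sigma$ and $\tau$ share a vertex $g$, then the injectivity of $\Gamma_g\to Q$ shows that the concatenated tuple $\sigma\tau$ has $Q_{\sigma\tau}=Q_\sigma\cap Q_\tau$. By Lemma \ref{slow}(2), if such $\sigma$ and $\tau$ lie over $Y_J$, then so does every tuple formed from their vertices.

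The preimage of $Y_J$ is therefore a union of complexes $E(C)$, for pairwise disjoint subsets $C\subseteq G$. So each component of $Y_J$ is a $K(\Lambda,1)$, where $\Lambda\le\Gamma_0$ is the stabilizer of one such set $C$. It remains to show that $\hd(\Lambda')\le n-|J|$ for every finitely generated subgroup $\Lambda'=\langle\lambda_1,\dots,\lambda_t\rangle$ of $\Lambda$.

Choose $g\in C$ and consider the simplex $\sigma=(g,\lambda_1g,\dots,\lambda_tg)$, which lies over $Y_J$. If $h\in\Gamma_\sigma$, then $h$ and $\lambda_k^{-1}h\lambda_k$ both fix $g$ and have the same image in $Q$, so they are equal. Thus $\Lambda'$ commutes with $\Gamma_\sigma$. For $i\in J$, let $H_i\le\Gamma_\sigma$ correspond to $Q_\sigma\cap Q_i$. The $H_i$ commute pairwise, and they are non-amenable by Lemma \ref{slow}(3).

If $i\le p$, the second coordinates of elements of $H_i$ lie in $B$, and we put $L_i=\{1\}\times\pr_2(H_i)$. If $i>p$, the first coordinates lie in $A$, and we put $L_i=\pr_1(H_i)\times\{1\}$. In both cases $L_i\le\Gamma_0$. Also $L_i\cong H_i$, because both projections are injective on $\Gamma_g$. Elements of a direct product commute exactly when their coordinates do, so $\Lambda'$ and the $L_i$ with $i\in J$ commute pairwise. Lemma \ref{drop} now gives $\hd(\Lambda')+|J|\le\hd(\Gamma_0)=n$. This proves (\ref{YJ}).
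\end{proof}

\subsection{Choosing the box}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{control} with $\Sigma=\Sigma_1\cup\dots\cup\Sigma_r$, and let $s$ be the number of simplices of $S$. By Propositions \ref{cube} and \ref{small}, we need only find a labelled $r$-box satisfying (\ref{separate}).

Put $N=2^sR$. By Lemma \ref{neumann}, for arbitrarily large $R$ there are sets $D_i\subseteq\Sigma_i^N$, for all $i$ at once, such that $|D_i|\ge R^{2r}$ and $d\mapsto d\sigma$ is injective on $D_i$ for each simplex $\sigma$ of $S$ outside $Y_i$. (If $S\subseteq Y_i$, take $D_i=\Sigma_i^N$, which has exponential size.)

For each $d\in D_i$ fix a path of $N$ steps from $1$ to $d$, each step being right multiplication by an element of $\Sigma_i$. Choose $d_i\in D_i$ uniformly and independently, and let $\ell_i\co\{0,\dots,N\}\to Q_i$ be the corresponding paths. Since the $Q_i$ commute,
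\[
\ell(v)=\ell_1(v_1)\cdots\ell_r(v_r)
\]
is a $\Sigma$-labelling of $[0,N]^r$.

Fix $i$ and condition on the $d_j$ with $j\ne i$. The labels on the face $v_i=0$ form a set $U$ of at most $(N+1)^{r-1}$ elements, all commuting with $Q_i$. The labels on the opposite face form $d_iU$. Suppose that (\ref{separate}) fails for these two faces. As $Y$ is invariant, there are then simplices $\sigma,\sigma'$ of $S$ outside $Y$, and $u,u'\in U$, with
\[
d_i\sigma'=(u')^{-1}u\sigma .
\]
Each quadruple $(\sigma,\sigma',u,u')$ determines at most one $d_i\in D_i$. Summing over $i$, the probability that (\ref{separate}) fails is at most
\[
r s^2(2^sR+1)^{2r-2}/R^{2r}.
\]
This is less than $1$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Take $A=\{1\}$ and $\widehat B=B=G$, and let $\widehat A=Q$ be the lattice. It is finitely generated and non-amenable, so Section \ref{slowsection} applies with the single subgroup $Q_1=Q$. Thus $H_n(Y;M)=0$, where $n=\hd(G)$, and each simplex outside $Y$ has a stabilizer of infinite index. We construct a $\rho$-box satisfying (\ref{separate}).

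Let $\Omega\subset\mathbb L$ be a relatively compact Borel fundamental domain for the left action of $Q$, with Haar measure normalized to be $1$. Define $\alpha\co\mathbb L\to Q$ by $x\in\alpha(x)\Omega$. Let $a\co\Z^\rho\to\mathbb L$ be an isomorphism onto a cocompact lattice in a maximal split torus. For a random $x\in\Omega$, label $[0,R]^\rho$ by $\ell(v)=\alpha(xa(v))$. This is a $\Sigma$-labelling for a finite set $\Sigma$ independent of $x$ and $R$. Let $S$ be given by Lemma \ref{control}.

We use the uniform decay of matrix coefficients \cite[Theorem 1.1]{Oh}. There are a maximal compact subgroup of $\mathbb L$ and constants $c,\delta>0$ such that
\[
|\langle\pi(a(v))\xi,\eta\rangle|\le c\,e^{-\delta|v|}\|\xi\|\|\eta\|
\]
for every unitary representation $\pi$ without non-zero invariant vectors, and all vectors $\xi,\eta$ fixed by that subgroup.

Let $\sigma$ and $\sigma'$ be simplices of $S$ outside $Y$, with $\sigma=g\sigma'$ for some $g\in Q$, and let $H$ be the stabilizer of $\sigma$. The point $x'=\ell(v)^{-1}xa(v)$ is uniformly distributed in $\Omega$. The event $\ell(v)\sigma=\ell(v')\sigma'$ says that $x'a(v'-v)\in Hg\Omega$. Its probability is therefore the matrix coefficient at $a(v'-v)$ of the indicator functions of $Hg\Omega$ and $H\Omega$ in $L^2(H\backslash\mathbb L)$. These functions are dominated by compactly supported ones fixed by the maximal compact subgroup. The representation has no non-zero invariant vectors, since $H\backslash\mathbb L$ has infinite volume.

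It follows that (\ref{separate}) fails with probability $O(R^{2\rho}e^{-\delta R})$. For large $R$, Proposition \ref{cube} gives $m\ge n+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
Let $\phi\co T^p\to G$ and $\psi\co\Z^N\to G$ be regular, with fibres of size at most $\kappa$. Use Section \ref{setting} with $A=B=\{1\}$ and $\widehat A=\widehat B=G$, so that $W=E(G)$ and $K$ may be taken to be a point.

Fix a vertex $o$ of $T$. Choose $d_1,\dots,d_p$ uniformly and independently among the $3\cdot2^{R-1}$ vertices at distance $R$ from $o$. Label the box
\[
\Pi=[o,d_1]\times\dots\times[o,d_p]\times[0,R^{p+1}]^N
\]
by $\ell(x,y)=(\phi(x),\psi(y))$. By regularity, Lemma \ref{control} gives a map $\Phi\co\Pi\to E(G)^{(m)}$, with $S$ independent of $R$ and of the $d_i$. Let $S_0\subset G$ be the vertex set of $S$.

For $g\in G$, let $O_g\subseteq\Pi$ consist of the points which $\Phi$ maps into an open simplex having $g$ as a vertex. The components of the sets $O_g$ form an open cover of multiplicity at most $m+1$. If $O_g$ meets a cell with vertex $(x,y)$, then
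\begin{equation}\label{vertex}
g\in\phi(x)S_0\psi(y)^{-1}.
\end{equation}

For fixed $g$, at most $\kappa|S_0|(R+1)^p$ vertices satisfy (\ref{vertex}). So for large $R$, no component joins opposite faces in any of the last $N$ directions.

If $O_g$ meets both faces $x_i=o$ and $x_i=d_i$, there are vertices $(x,y)$ and $(x',y')$ on these respective faces with
\[
\phi(x')\in\phi(x)S_0\psi(y)^{-1}\psi(y')S_0^{-1}.
\]
Given the $d_j$ with $j\ne i$, this leaves at most $\kappa|S_0|^2(R+1)^{p-1}(R^{p+1}+1)^{2N}$ possibilities for $x'$, and hence for $d_i$. That number is polynomial in $R$. So for large $R$ there is a choice of $d_1,\dots,d_p$ for which no member of the cover meets two opposite faces.

By Lebesgue's covering theorem \cite[Chapter IV]{HW}, such a cover of a box of dimension $p+N$ has multiplicity at least $p+N+1$. Hence $m\ge p+N$. The last assertion follows because $T^p$ contains $\Z^p$.
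\end{proof}

\begin{rem}
The proof of Theorem \ref{general} also applies to the sequential complexity $\TC_s$, with the $(G\times G)$-set $G$ replaced by the coset space of the diagonal in $G^s$, as in \cite{FO}. In Proposition \ref{small}, one projects $H_i$ to any factor other than the one containing $Q_i$. The result is as follows. Let $A_1,\dots,A_s\le G$ have finite classifying spaces, with $\bigcap_jg_jA_jg_j^{-1}=\{1\}$ for all $g_1,\dots,g_s$. If $N_G(A_j)/A_j$ contains $p_j$ pairwise commuting non-amenable subgroups, then
\[
\TC_s(G)\ge\cd(A_1\times\dots\times A_s)+p_1+\dots+p_s .
\]
\end{rem}

\end{document}
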